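\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{Volume and rank of lattices via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with an explicit constant, of Gelander's theorem that the number of generators of a lattice is at most linear in its covolume.
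\end{abstract}

\maketitle

\section{The main result and its consequences}

Write $d(\Gamma)$ for the least number of elements needed to generate a group $\Gamma$. By Schreier's formula, $d$ grows at most linearly with the index among the finite index subgroups of a finitely generated group. Gelander \cite{Ge2} showed that lattices behave in the same way, with covolume in the role of index. We give a simpler proof of his theorem.

\begin{thm}\label{thm:main}
If $G$ is a connected semisimple Lie group with no compact factors, then every irreducible lattice $\Gamma\le G$ satisfies
$$
 d(\Gamma)\le C\vol(G/\Gamma)
$$
for an effectively computable $C=C(G)$. With the Haar measure normalized by the Killing form as in \S\ref{sec:notation}, one can take $C=2400^n/\omega_n$, where $n=\dim G$ and $\omega_n$ is the volume of the unit ball of $\BR^n$.
\end{thm}

The lattice may have torsion and need not be uniform, and the center of $G$ may be infinite.

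Before \cite{Ge2}, the linear bound was known for torsion free lattices \cite{Ge1} and in rank one \cite{BGLS}. Gelander and Slutsky \cite{GS} later extended it to reducible lattices and, in a suitable form, to all connected Lie groups, taking Theorem \ref{thm:main} as an input. In simple groups of higher rank, sublinear bounds are now known for nonuniform lattices \cite{LS} and for torsion free lattices \cite{FMW}. To our knowledge, the argument of \cite{Ge2} has remained the only proof of the general statement.

As noted in \cite{Ge2}, the theorem contains two classical facts, the second due to Kazhdan and Margulis \cite{KM}. Neither is used below, outside the case of Fuchsian groups.

\begin{cor}
An irreducible lattice in $G$ is finitely generated, and its covolume is at least $1/C$.
\end{cor}

\begin{proof}
Since $G$ has infinite volume, $\Gamma$ is nontrivial. Hence $1\le d(\Gamma)\le C\vol(G/\Gamma)<\infty$.
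\end{proof}

\medskip

\noindent
{\bf About the proof:} The plan is that of \cite{Ge2}, which builds on \cite{BGS}: remove a singular set of codimension two, push the rest into the thick part, and read off generators from a net in the connected set so obtained. In \cite{Ge2} this is done in the symmetric space, with a Morse function made of displacement functions. That requires the Margulis lemma, a passage to powers of elements controlled by B\'ezout's theorem, and an analysis of the gradient in three cases, corresponding to elliptic, hyperbolic and parabolic elements.

We work in $G$ itself, where $\Gamma$ acts freely, and use the logarithms of the elements of $\Gamma$ close to the identity. By Zassenhaus' lemma these are simultaneously triangular, and conjugating by $\exp(t\,\mathrm{diag}(1,\dots,n))$ enlarges every entry above the diagonal. This one computation, formula \eqref{eq:key}, replaces all the steps just listed. It treats all types of elements together and shows that the thick part itself is connected. No compactness of the thick part and no nerve theorem are needed. As in \cite{Ge2}, groups locally isomorphic to $\PSL_2(\BR)$ are handled by the Gauss--Bonnet formula.

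Enlarging short elements by conjugation is the idea of Kazhdan and Margulis \cite{KM}; see \cite{Wa,GLM} for quantitative versions. Proposition \ref{prop:field} is an infinitesimal form of it, which can be applied to a whole path at once. The functions we use are the norm functions of Kempf and Ness \cite{KN}, shifted so as to become the square of Henrici's departure from normality \cite{He}.

\section{The proof}

\subsection{Notation and preliminaries}\label{sec:notation}
Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of the Lie algebra of $G$, with involution $\theta$. Put $Y^*=-\theta Y$ and $\langle X,Y\rangle=\tr(\ad X\ad Y^*)$. This is an inner product on $\fg$, which we extend to a Hermitian product on $\fg_\BC$. The adjoint of $\ad Y$ is $\ad Y^*$, so $\ad Y$ is skew for $Y\in\fk$ and symmetric for $Y\in\fp$. Moreover $\|Y\|$ is the Hilbert--Schmidt norm of $\ad Y$, so $\|\ad Y\|_\op\le\|Y\|$.

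Give $G$ the corresponding left invariant Riemannian metric and its volume, which is a bi-invariant Haar measure. Write $|g|=\dist(1,g)$, and let $B(r)=\{g:|g|<r\}$ have volume $v(r)$. Integration along a shortest path gives
\begin{equation}\label{eq:Ad}
 \|\Ad g-1\|_\op\le e^{|g|}-1.
\end{equation}
For $\|Y\|\le\frac14$ we have $\ad Y=\log\Ad(\exp Y)$, the logarithm being given by its power series. So $\exp$ is injective on this ball. Its differential there, $(1-e^{-\ad Y})/\ad Y$, is within $\frac12$ of the identity in operator norm. By lifting paths,
\begin{equation}\label{eq:exp}
 B(r/2)\subset\exp\{Y:\|Y\|<r\}\subset B(r)\qquad(r\le\tfrac14).
\end{equation}

For $Y\in\fg$ let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\ad Y$, and set
$$
 Y_g=\Ad(g^{-1})Y,\qquad \psi_Y(g)=\|Y_g\|^2-\sum_j|\lambda_j|^2\qquad(g\in G).
$$
The subtracted term does not depend on $g$. If $\ad Y_g$ has an upper triangular matrix $(a_{jk})$ in an orthonormal basis of $\fg_\BC$, then
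\begin{equation}\label{eq:psi}
 \psi_Y(g)=\sum_{j<k}|a_{jk}|^2.
\end{equation}
Such a basis always exists, so $\psi_Y\ge0$.

\subsection{A codimension two lemma}

The following is our counterpart of the codimension condition in \cite{Ge2}.

\begin{lem}\label{lem:codim}
Suppose that $Y\ne0$ lies in no ideal of $\fg$ isomorphic to $\fsl_2(\BR)$. Then the zero set of $\psi_Y$ is locally contained in a submanifold of codimension two.
\end{lem}

\begin{proof}
Replacing $Y$ by $Y_g$, we may work near $1$ and assume $\psi_Y(1)=0$. All zeros of $\psi_Y$ are minima, hence critical points. It therefore suffices to show that the Hessian at $1$ has rank at least two, since then two of the partial derivatives of $\psi_Y$ cut out the required submanifold. For $X\in\fp$,
$$
 \frac{d^2}{dt^2}\Big|_{t=0}\psi_Y(\exp tX)=\frac{d^2}{dt^2}\Big|_{t=0}\langle e^{-2t\ad X}Y,Y\rangle=4\|[X,Y]\|^2.
$$
So we must rule out that $\ad Y|_\fp$ has rank at most one.

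Suppose it does, and write $Y=Y'+Y''\in\fk\oplus\fp$. The $\fp$-component $\ad Y'|_\fp$ of $\ad Y|_\fp$ is skew of rank at most one, hence zero. As there are no compact factors, $\fp$ generates $\fg$, so $Y'=0$. Now $\ad Y$ is symmetric and interchanges $\fk$ and $\fp$, so it has trace zero and rank at most two. Thus
$$
 \fg=\BR E^+\oplus\fz\oplus\BR E^-,\qquad \fz=\ker\ad Y,\quad [Y,E^\pm]=\pm\lambda E^\pm,\quad\lambda>0.
$$
The subalgebra $\fz$ preserves both lines $\BR E^\pm$ and contains $[E^+,E^-]$. Hence $E^+$, $E^-$ and $[E^+,E^-]$ span an ideal $\fh$. Being noncompact and of dimension at most three, $\fh$ is isomorphic to $\fsl_2(\BR)$. Since $[Y,\fg]\subset\fh$, the component of $Y$ in the complementary ideal is central, hence zero. So $Y\in\fh$, a contradiction.
\end{proof}

\subsection{Short vectors}

We need Zassenhaus' lemma (see \cite[Theorem 8.16]{Ra}) with an explicit radius. The proof below is the classical commutator argument, as in Frobenius' proof of Jordan's theorem.

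\begin{lem}\label{lem:zass}
If $\Lambda\le G$ is discrete, then there are only finitely many $Y\in\fg$ with $\|Y\|\le\frac14$ and $\exp Y\in\Lambda$, and the corresponding operators $\ad Y$ preserve a common complete flag in $\fg_\BC$.
\end{lem}

\begin{proof}
The set $\Sigma=\{a\in\Lambda:|a|\le\frac14\}$ is finite and contains these elements $\exp Y$. Since $\ad Y=\log\Ad(\exp Y)$, it is enough to find a complete flag preserved by $\Ad\Sigma$.

Let $a,b\in\Sigma$, and let $b_t$ be a shortest path from $1$ to $b$. The path $c_t=ab_ta^{-1}b_t^{-1}$ satisfies $c_t^{-1}\dot c_t=\Ad(b_t)(\Ad a-1)(b_t^{-1}\dot b_t)$. By \eqref{eq:Ad},
$$
 |aba^{-1}b^{-1}|\le e^{1/4}(e^{1/4}-1)|b|\le\tfrac12|b|.
$$
Let $V$ be a composition factor of $\fg_\BC$ under the group $\langle\Sigma\rangle$. Suppose that some $b\in\Sigma$ is not scalar on $V$, and choose one with $|b|$ minimal. For each $a\in\Sigma$ the commutator is a shorter element of $\Sigma$, so $aba^{-1}=\zeta b$ on $V$ for a scalar $\zeta$. By \eqref{eq:Ad} the eigenvalues of $b$ have positive real part, so $\tr(b|_V)\ne0$, and taking traces gives $\zeta=1$. Then $b$ is scalar on $V$ by Schur's lemma, a contradiction. Hence $\Sigma$ acts on $V$ by scalars, and $\dim V=1$.
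\end{proof}

Fix a discrete subgroup $\Gamma\le G$ and put $\epsilon=\frac18$. Call $Y\in\fg$ {\it short at} $g\in G$ if
$$
 \exp Y\in\Gamma\qquad\text{and}\qquad 0<\|Y_g\|<\epsilon.
$$
The {\it thick part} $T\subset G$ is the set of points at which no vector is short. It is invariant under left multiplication by $\Gamma$.

If $Y$ is short at a point of the ball $g_0B(\frac12)$, then $\|Y_{g_0}\|<e^{1/2}\epsilon<\frac14$. Applying Lemma \ref{lem:zass} to $g_0^{-1}\Gamma g_0$, we obtain:

\begin{cor}\label{cor:local}
Every point of $G$ has an open neighborhood $O$ such that the vectors $Y$ that are short somewhere in $O$ are finite in number, and the operators $\ad Y$ preserve a common complete flag in $\fg_\BC$.
\end{cor}

\subsection{The main proposition}

\begin{prop}\label{prop:field}
There is a bounded smooth vector field $\xi$ on $G$ such that
$$
 (\xi\psi_Y)(g)\ge2\psi_Y(g)\qquad\text{whenever $Y$ is short at $g$.}
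$$
\end{prop}

\begin{proof}
The required inequality and the bound $\|\xi\|\le n^{3/2}$ are both preserved by convex combinations. By a partition of unity it thus suffices to construct $\xi$, with this bound, on a set $O$ as in Corollary \ref{cor:local}. Let $\mathcal F$ be the flag attached to $O$.

For $g\in O$, the Gram--Schmidt process gives an orthonormal basis of $\fg_\BC$ adapted to the flag $\Ad(g^{-1})\mathcal F$ and depending smoothly on $g$. Let $D$ be the operator with matrix $\mathrm{diag}(1,2,\dots,n)$ in this basis. Define $X=X(g)\in\fg$ by letting $\ad X$ be the orthogonal projection of $D$ to $\ad\fg$, for the real inner product $\mathrm{Re}\tr(PQ^*)$ on $\mathrm{End}(\fg_\BC)$. Then $\|X\|\le n^{3/2}$. Let $\xi(g)$ be the velocity of $g\exp(tX)$ at $t=0$.

If $Y$ is short at $g$, then $A=\ad Y_g$ has an upper triangular matrix $(a_{jk})$ in our basis. We have
$$
 (\xi\psi_Y)(g)=2\langle[Y_g,X],Y_g\rangle=2\langle X,[Y_g^*,Y_g]\rangle.
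$$
Since $\ad[Y_g^*,Y_g]=A^*A-AA^*$ lies in $\ad\fg$, we may replace $\ad X$ by $D$ in the last inner product. Hence, by \eqref{eq:psi},
\begin{equation}\label{eq:key}
 (\xi\psi_Y)(g)=2\tr\big(D(A^*A-AA^*)\big)=2\sum_{j<k}(k-j)|a_{jk}|^2\ge2\psi_Y(g).
\end{equation}
This is the required inequality.
\end{proof}

\subsection{Connectedness of the thick part}

\begin{thm}\label{thm:connected}
Let $\Gamma\le G$ be discrete. Suppose that $\Gamma\cap H$ is central in $G$ for every connected normal subgroup $H$ with Lie algebra $\fsl_2(\BR)$. Then $T$ is nonempty and path connected.
\end{thm}

\begin{proof}
Define the singular set
$$
 S=\{g\in G:\psi_Y(g)=0\text{ for some $Y$ short at $g$}\}.
$$
If $Y$ is short at $g$, then $\exp Y$ is not central, because $\log\Ad(\exp Y_g)=\ad Y_g\ne0$. So Lemma \ref{lem:codim} applies to $Y$. With Corollary \ref{cor:local}, this shows that $S$ is covered by countably many submanifolds of codimension two. We may take them disjoint from $T$, since being short is an open condition on $g$. Thus $G\setminus S\neq\emptyset$, and by general position any two points of $T$ are joined by a path in $G\setminus S$.

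As $\xi$ is bounded and $G$ is complete, the flow $\phi_t$ of $\xi$ exists for all time. Let $\exp Y\in\Gamma$. Along a flow line, the function $\|Y_g\|^2$ has nonnegative derivative whenever it is below $\epsilon^2$, so it cannot cross this level downwards. Hence, if $Y$ is short at $\phi_t(g)$ with $t\ge0$, then it is short at $\phi_s(g)$ for all $0\le s\le t$, and Proposition \ref{prop:field} gives
\begin{equation}\label{eq:growth}
 e^{2t}\psi_Y(g)\le\psi_Y(\phi_t(g))<\epsilon^2.
\end{equation}
In particular $\phi_t(T)\subset T$ for $t\ge0$.

Let $Q\subset G\setminus S$ be compact. Only finitely many $Y$ are short somewhere in $Q$. For such a $Y$ the function $\psi_Y$ has no zero in $Q$: a zero minimizes $\|Y_g\|$, so $Y$ is short there and the zero lies in $S$. So these finitely many functions have a common positive lower bound on $Q$, and \eqref{eq:growth} shows that $\phi_t(Q)\subset T$ for large $t$.

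Taking $Q$ to be a point, we see that $T\ne\emptyset$. Given $x,y\in T$, take $Q$ to be a path from $x$ to $y$ in $G\setminus S$. For large $t$, the flow line from $x$ to $\phi_t(x)$, the path $\phi_t(Q)$ and the flow line from $y$ to $\phi_t(y)$ together join $x$ to $y$ inside $T$.
\end{proof}

\subsection{Completing the proof}
Let $\Gamma$ be an irreducible lattice, and assume first that $\fg\not\cong\fsl_2(\BR)$. Irreducibility means that $\Gamma H'$ is dense in $G$ for every nontrivial connected normal subgroup $H'$ (see \cite[Corollary 5.21]{Ra} for the equivalent definitions). If $H$ is as in Theorem \ref{thm:connected} and $H'$ is the complementary factor, then the discrete group $\Gamma\cap H$ is normalized by the dense group $\Gamma H'$. It is therefore normal in $G$, hence central. So $T$ is nonempty and connected.

Put $\rho=\frac1{20}$. For $g\in T$ and $\gamma\in\Gamma\setminus\{1\}$ we have
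$$
 \dist(g,\gamma g)=|g^{-1}\gamma g|\ge\rho,
$$
since otherwise \eqref{eq:exp} would produce a vector short at $g$. Let $N$ be a maximal $\Gamma$-invariant subset of $T$ whose points are at mutual distance at least $\rho$. By the last inequality and maximality, the open $\rho$-balls about the points of $N$ cover $T$. The open $\rho/2$-balls are disjoint and freely permuted by $\Gamma$. So a set $R$ of representatives for $\Gamma\backslash N$ has
$$
 |R|\le\frac{\vol(G/\Gamma)}{v(\rho/2)}.
$$

Let $\Omega=RB(\rho)$, and let $\Gamma_0$ be the subgroup generated by
$$
 \Delta=\{\gamma\in\Gamma:\gamma\Omega\cap\Omega\ne\emptyset\}.
$$
The open sets $\Gamma_0\Omega$ and $(\Gamma\setminus\Gamma_0)\Omega$ are disjoint and cover $T$, and every translate $\gamma\Omega$ meets $T$. Since $T$ is connected, $\Gamma_0=\Gamma$.

Each $\gamma\in\Delta$ carries a point of $R$ to a point of $N$ within $2\rho$ of $R$, and this image point determines $\gamma$. By comparing volumes, at most $v(5\rho/2)/v(\rho/2)$ points of $N$ lie within $2\rho$ of a given point. Therefore
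$$
 d(\Gamma)\le|\Delta|\le\frac{v(1/8)}{v(1/40)^2}\,\vol(G/\Gamma).
$$
The Jacobian of $\exp$ on $\{\|Y\|\le\frac14\}$ lies between $(\frac12)^n$ and $(\frac32)^n$. So \eqref{eq:exp} gives $v(1/8)\le(\frac38)^n\omega_n$ and $v(1/40)\ge80^{-n}\omega_n$, and the ratio above is at most $2400^n/\omega_n$.

Finally, suppose that $\fg\cong\fsl_2(\BR)$. It is a standard consequence of the Borel density theorem that $\Ad\Gamma$ is a lattice in $\PSL_2(\BR)$ \cite[Chapter V]{Ra}. We use the classical description of such a Fuchsian group \cite[Chapter 10]{Be}. If its quotient has genus $h$, cone points of orders $m_1,\dots,m_r$ and $s$ cusps, then it is generated by $2h+r+s$ elements, and the hyperbolic area of the quotient is
$$
 \alpha=2\pi\Big(2h-2+s+\sum_i\big(1-\tfrac1{m_i}\big)\Big)\ge\frac\pi{21}.
$$
The kernel of $\Ad$ is cyclic, so
$$
 d(\Gamma)\le2h+r+s+1\le5+\frac\alpha\pi\le\frac{106}\pi\,\alpha.
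$$
In our normalization $\vol(G/\Gamma)\ge\vol(\PSL_2(\BR)/\Ad\Gamma)=4\sqrt2\,\pi\alpha$. Hence $d(\Gamma)\le2\vol(G/\Gamma)$, which is better than the stated bound. This proves Theorem \ref{thm:main}.\qed

\begin{rem}
Irreducibility served only to verify the hypothesis of Theorem \ref{thm:connected}. If $\fg$ has no ideal isomorphic to $\fsl_2(\BR)$, the proof applies to all lattices, with the same constant.
\end{rem}

\end{document}
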